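\documentclass[12pt]{extarticle}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diag}{diag}

\title{\bf Generic Eigenvector Varieties \\ from Diagonal Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The eigenvectors of a generic linear space of square matrices sweep out a
determinantal variety. Its ideal, dimension and degree were found by
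Di Rocco, Sturmfels and Sverrisd\'ottir. We give an elementary proof of their
theorem, based on one tuple of diagonal matrices, that needs neither
Bertini's theorem nor the theory of determinantal rings.
\end{abstract}

\section{Introduction}

Fix a tuple $\bH=(H_1,\ldots,H_d)$ of complex $n\times n$ matrices. Its span
$\cH$ consists of the matrices $H(t)=t_1H_1+\cdots+t_dH_d$.
The \emph{eigenvector variety} $\cE(\cH)\subseteq\PP^{n-1}$, introduced in
\cite{DSS}, is the Zariski closure of the set of eigenvectors of $H(t)$, where
$t$ runs over a sufficiently small dense Zariski open subset of $\CC^d$.

We call a matrix \emph{simple} if it has $n$ distinct eigenvalues.
The eigenlines of a simple matrix vary continuously with its entries, so
their closure is unchanged when we discard a proper subvariety of
parameters $t$. Hence, if $\cH$ contains a simple matrix, then
\begin{equation}\label{eq:E}
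\cE(\cH)\,=\,\overline{\{\,x\in\PP^{n-1}: x \text{ is an eigenvector of a simple matrix in }\cH\,\}}.
\end{equation}
An equation $H(t)x=\lambda x$ is a linear relation among the columns of the
$n\times(d+1)$ matrix
\[
\widehat M(x)\,=\,[\,H_1x\,|\,H_2x\,|\,\cdots\,|\,H_dx\,|\,x\,].
\]
Let $I\subset\CC[x]=\CC[x_1,\ldots,x_n]$ be the ideal generated by its
$(d+1)\times(d+1)$ minors. Thus $I$ vanishes on $\cE(\cH)$, and $I=0$ for $d\geq n$.

\begin{example}[$n=3,d=2$]\label{ex:triangle}
Take $H_1=\diag(1,2,3)$ and $H_2=\diag(1,4,9)$. Then
\[
\det\widehat M(x)\,=\,
\det\begin{bmatrix}
x_1 & x_1 & x_1\\ 2x_2 & 4x_2 & x_2\\ 3x_3 & 9x_3 & x_3
\end{bmatrix}\,=\,2\,x_1x_2x_3 .
\]
The ideal $I$ defines a triangle in $\PP^2$, but $\cE(\cH)$ is only its set of
vertices. The three sides are eigenspaces of matrices with a double eigenvalue.
After a generic perturbation of $H_1$ and $H_2$, the triangle becomes an
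irreducible cubic, and that entire cubic is the eigenvector variety.
\end{example}

We say that a property holds for \emph{generic} $\bH$ if it holds on a
nonempty Zariski open subset of $(\CC^{n\times n})^d$. Our subject is the
following result of Di Rocco, Sturmfels and Sverrisd\'ottir.

\begin{theorem}[{\cite[Theorem 1.4]{DSS}}]\label{thm:generic}
For generic $\bH$, the ideal of all polynomials vanishing on $\cE(\cH)$
equals $I$. We have $\dim\cE(\cH)=\min(d,n)-1$, and
$\deg\cE(\cH)=\binom nd$ when $d\leq n$. The variety $\cE(\cH)$ is
irreducible when $d\geq2$, and it is a set of $n$ reduced points when $d=1$.
\end{theorem}

The proof in \cite{DSS} applies Bertini's theorem to an incidence variety.
It then quotes from determinantal theory that $I$ is prime, of the stated
dimension and degree. Most of the difficulty lies in that quotation.
The usual route to it starts with a matrix of indeterminates, shows that its
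maximal minors define a Cohen--Macaulay domain, computes the degree, and
passes to a generic linear section; see \cite{BV,EN,HE} for this background.

We replace all of these steps by counting to $\binom nd$ twice.
In Section~\ref{sec2} we fix a linear map $\ell:\CC^n\to\CC^d$. We find
$\binom nd$ monomials that generate $\CC[x]/I$ over
$\CC[\ell_1,\ldots,\ell_d]$, and we find $\binom nd$ eigenvectors in a generic
fiber of $\ell$. Both counts are made with the diagonal matrices that
generalize Example~\ref{ex:triangle}. In Section~\ref{sec3} we evaluate the
monomials at the eigenvectors. This yields the ideal, the dimension and the
degree at once, and the Cohen--Macaulay property comes out as a corollary.
The only tools beyond first facts on projective varieties are the implicit
function theorem and Chevalley's theorem that projections of constructible
sets are constructible.

Several ingredients have appeared before. Conca, De Negri and Gorla
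\cite[Section~1]{CDG} use the same specialization of maximal minors to
squarefree monomials; see also Boocher \cite{Boo}. They control it with the
Eagon--Northcott complex, while we count points. For diagonal matrices,
Lemma~\ref{lem:span} is a known property of star configurations
\cite[Remark~2.11]{GHM}. The number in Lemma~\ref{lem:points} is the number
of eigenvalues of a rectangular multiparameter pencil. It goes back to Heine,
and it is obtained in \cite{BSS} from the degree of the determinantal variety.
Plestenjak and Vermeersch \cite{PV} compute these eigenvalues by deforming a
banded pencil. Comparing a spanning set with a finite set of points is
familiar from the theory of orbit harmonics \cite{GW}. Finally, the idea of
proving irreducibility by specializing the characteristic polynomial is used
in \cite[Section~7]{DSS} for two-body operators. Our proof does not depend on
any of these results.

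\section{Diagonal Matrices}
\label{sec2}

Throughout this section we assume $d\leq n$. Let $A$ be the $n\times d$
matrix whose $j$th row is $(j,j^2,\ldots,j^d)$, and let $\one$ denote a column
of ones. By Vandermonde's formula, all $d\times d$ minors of $A$ and all
$(d+1)\times(d+1)$ minors of $[\,A\,|\,\one\,]$ are nonzero.
For $\sigma\subseteq\{1,\ldots,n\}$, we write $A_\sigma$ and $x_\sigma$ for
the rows of $A$ and $x$ indexed by $\sigma$. We set
\[
\ell(x)\,=\,(\ell_1,\ldots,\ell_d)^T\,=\,A^Tx .
\]
Let $\bD$ be the tuple of diagonal matrices whose diagonals are the columns
of $A$. For $\bH=\bD$,
\begin{equation}\label{eq:diag}
H(t)\,=\,\diag(At)\qquad{\rm and}\qquad
\widehat M(x)\,=\,\diag(x)\cdot[\,A\,|\,\one\,].
\end{equation}
Let $\cB$ be the set of monomials of degree at most $d$ in the $n-d$ variables
$x_{d+1},\ldots,x_n$. It has $\binom nd$ elements. This is our first count.

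\begin{lemma}\label{lem:span}
For generic $\bH$, every $f\in\CC[x]$ has a representation
\begin{equation}\label{eq:span}
f\,\equiv\,\sum_{m\in\cB}p_m(\ell_1,\ldots,\ell_d)\cdot m \pmod I,
\end{equation}
where the $p_m$ are polynomials in $d$ variables.
\end{lemma}

\begin{proof}
We claim that $I+\langle\ell\rangle$ contains all forms of degree $d+1$.
This says that a matrix whose entries are polynomials in $\bH$ defines a
surjective map. The condition is Zariski open, so it suffices to check it
for $\bH=\bD$. Here $I$ contains all squarefree monomials of degree $d+1$,
by \eqref{eq:diag}. Any other monomial of degree $d+1$ is divisible by some
$x_j^2$, and its support lies in a set $\sigma$ of size $d$. Since $A_\sigma$
is invertible, $x_j$ is congruent modulo $\langle\ell\rangle$ to a linear form
in the variables outside $\sigma$. Substituting that form for one factor
$x_j$, we get a linear combination of monomials with larger support.
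Iteration leads to squarefree monomials, and the claim follows.

Since $\CC[x]/\langle\ell\rangle\simeq\CC[x_{d+1},\ldots,x_n]$, the claim shows
that $\cB$ spans $\CC[x]/(I+\langle\ell\rangle)$. Thus any form $f$ is
congruent modulo $I$ to a linear combination of $\cB$ plus $\sum_i\ell_if_i$,
where the $f_i$ are forms of smaller degree. Induction on the degree
gives \eqref{eq:span}.
\end{proof}

For the second count we fix $c\in\CC^d$ and study $n+d$ equations in the
$n+d$ unknowns $(t,x)$:
\begin{equation}\label{eq:system}
H(t)\,x\,=\,x\qquad{\rm and}\qquad \ell(x)\,=\,c .
\end{equation}

\begin{lemma}\label{lem:points}
For a generic pair $(\bH,c)$, there are $\binom nd$ solutions $(t,x)$ to
\eqref{eq:system} whose vectors $x$ are distinct and nonzero and whose
matrices $H(t)$ are simple.
\end{lemma}

\begin{proof}
The pairs $(\bH,c)$ with this property form a constructible set, by
Chevalley's theorem. It is enough to show that this set contains a nonempty
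open set in the Euclidean topology. We use that topology for the rest of
the proof.

We begin with $\bH=\bD$. Choose $c^0$ outside finitely many hyperplanes, so
that $(A_\sigma^T)^{-1}c^0$ has no zero coordinate for any set $\sigma$ of
size $d$. Each such $\sigma$, with complement $\tau$, gives a solution
\begin{equation}\label{eq:start}
t\,=\,A_\sigma^{-1}\one,\qquad x_\sigma\,=\,(A_\sigma^T)^{-1}c^0,\qquad x_\tau\,=\,0 .
\end{equation}
These $\binom nd$ vectors $x$ have distinct nonempty supports.
Order the equations in \eqref{eq:system} as $\sigma,\tau,\ell$ and the
unknowns as $t,x_\tau,x_\sigma$. The Jacobian matrix at the solution
\eqref{eq:start} is
\[
\begin{bmatrix}
\diag(x_\sigma)A_\sigma & 0 & 0\\
0 & \diag(A_\tau t-\one) & 0\\
0 & A_\tau^T & A_\sigma^T
\end{bmatrix}.
\]
No entry of $A_\tau t-\one$ is zero, for otherwise $d+1$ rows of
$[\,A\,|\,\one\,]$ would annihilate $(t,-1)$. So the Jacobian matrix is
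invertible. By the implicit function theorem, there are open neighborhoods
$\Omega$ of $(\bD,c^0)$ and $W_\sigma$ of \eqref{eq:start} such that, for
$(\bH,c)\in\Omega$, the system has a unique solution in each $W_\sigma$,
and this solution is continuous in $(\bH,c)$. After shrinking $\Omega$,
the $\binom nd$ vectors $x$ stay distinct and nonzero.

Let $\Omega_\sigma\subseteq\Omega$ be the open subset on which the solution
in $W_\sigma$ has $H(t)$ simple. We show that it is dense.
Take any $(\bH,c)\in\Omega$, with solution $(t,x)\in W_\sigma$.
The matrix $H(t)$ is upper triangular in some basis that starts with $x$.
By moving the last $n-1$ diagonal entries in that basis, we find an
arbitrarily small matrix $K$ such that $Kx=0$ and $H(t)+K$ is simple.
Some $t_i$ is nonzero, because $H(t)x=x\neq0$. Replace $H_i$ by $H_i+K/t_i$.
Then $(t,x)$ is still a solution, so the new pair lies in $\Omega_\sigma$.
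Hence the finitely many sets $\Omega_\sigma$ are open and dense in $\Omega$.
Their intersection is the desired open set.
\end{proof}

\begin{example}[$n=3,d=2$]
The tuple $\bD$ is the one in Example~\ref{ex:triangle}. We have
$\ell_1=x_1+2x_2+3x_3$, $\ell_2=x_1+4x_2+9x_3$ and $\cB=\{1,x_3,x_3^2\}$.
The claim in Lemma~\ref{lem:span} holds because
$x_1x_2x_3\equiv-9x_3^3$ modulo $\langle\ell\rangle$. For $c^0=(6,0)$,
the vectors $x$ in \eqref{eq:start} are
\[
(12,-3,0),\qquad (9,0,-1),\qquad (0,9,-4).
\]
There is one on each side of the triangle. Their last coordinates are
distinct, so $\cB$ is a basis for the functions on these three points.
This is the mechanism of the next proof.
\end{example}

\section{Generic Matrices}
\label{sec3}

We now compare the two counts. For generic $\bH$ the matrix $H_1$ is simple,
so \eqref{eq:E} applies.

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Suppose first that $d\leq n$, and fix a generic $\bH$. For all $c$ in a dense
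Zariski open subset of $\CC^d$, Lemma~\ref{lem:points} gives a set $X_c$ of
$\binom nd$ points on the affine cone over $\cE(\cH)$ at which $\ell=c$.
Every function on the finite set $X_c$ is the restriction of a polynomial.
Since $I$ vanishes on $X_c$ and $\ell$ is constant on $X_c$,
Lemma~\ref{lem:span} shows that $\cB$ spans the space of these functions.
As $|\cB|=|X_c|$, it is a basis.

Let $f$ vanish on the cone over $\cE(\cH)$, and write $f$ as in
\eqref{eq:span}. Restriction to $X_c$ gives $\sum_m p_m(c)\,m=0$ on $X_c$,
so all $p_m(c)$ are zero. This holds for a dense set of $c$. Hence all $p_m$
are zero, and $f\in I$. We conclude that $I$ is the radical ideal
of $\cE(\cH)$.

Taking $f=0$, we also see that the representation \eqref{eq:span} is unique.
Thus $\CC[x]/I$ is a free module over the polynomial ring
$\CC[\ell_1,\ldots,\ell_d]$, with basis $\cB$. Its Hilbert series is
\begin{equation}\label{eq:hilbert}
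\frac{\sum_{m\in\cB}z^{\deg m}}{(1-z)^d}.
\end{equation}
Therefore $\cE(\cH)$ has dimension $d-1$ and degree $|\cB|=\binom nd$.
For $d=1$ we get $n$ reduced points, and for $d=n$ we get $\PP^{n-1}$.
If $d>n$ then, by \eqref{eq:E}, $\cE(\cH)$ contains the eigenvector variety
of the span of $H_1,\ldots,H_n$. So it equals $\PP^{n-1}$, and its ideal
is $I=0$.

It remains to prove irreducibility for $d\geq2$. Consider the form
$\chi(t,\lambda)=\det(\lambda{\rm I}_n-H(t))$ of degree $n$. If $H(t)$ has
$t_1$ along the superdiagonal, $t_2$ in the lower left corner, and zeros
elsewhere, then $\chi=\lambda^n-t_1^{n-1}t_2$. This is irreducible, being
linear in $t_2$ with coprime coefficients. The reducible forms of degree $n$
are a Zariski closed set: up to scaling, they are the images of finitely many
products of projective spaces under multiplication. Hence $\chi$ is
irreducible for generic $\bH$. The pairs $(t,\lambda)$ with $\chi=0$ and
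$H(t)$ simple then form a nonempty open subset $Y$ of an irreducible
hypersurface. On $Y$, the adjugate of $\lambda{\rm I}_n-H(t)$ has rank one,
and each of its nonzero columns spans the eigenline for $\lambda$.
These columns define a morphism $Y\to\PP^{n-1}$. Its image is dense in
$\cE(\cH)$ by \eqref{eq:E}, so $\cE(\cH)$ is irreducible.
\end{proof}

The basis $\cB$ carries more information than the dimension and the degree.

\begin{corollary}
For $d<n$ and generic $\bH$, the variety $\cE(\cH)$ is arithmetically
Cohen--Macaulay, with Hilbert series
\[
\frac{1}{(1-z)^d}\,\sum_{i=0}^d\binom{n-d-1+i}{i}z^i .
\]
\end{corollary}

\begin{proof}
Since $\CC[x]/I$ is free of finite rank over $\CC[\ell_1,\ldots,\ell_d]$,
the forms $\ell_1,\ldots,\ell_d$ are both a system of parameters and a regular
sequence. The formula is \eqref{eq:hilbert}, with $\cB$ sorted by degree.
\end{proof}

\begin{example}[$d=2,3$]
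For eigenvector curves and surfaces, the numerators are
\[
1+(n-2)z+\binom{n-1}{2}z^2\qquad{\rm and}\qquad
1+(n-3)z+\binom{n-2}{2}z^2+\binom{n-1}{3}z^3 .
\]
In \cite[Section~2]{DSS} these come from the Eagon--Northcott complex, and
they determine the genus of the curve and the sectional genus of the surface.
So those two formulas also follow from our count of monomials and eigenvectors.
\end{example}

\begin{thebibliography}{10}
\small

\bibitem{Boo}
A.~Boocher: {\em Free resolutions and sparse determinantal ideals},
Math. Res. Lett. {\bf 19} (2012) 805--821.

\bibitem{BSS}
J.~Borcea, B.~Shapiro and M.~Shapiro: {\em On eigenvalues of rectangular matrices},
{\tt arXiv:0711.3609}.

\bibitem{BV}
W.~Bruns and U.~Vetter: {\em Determinantal Rings},
Lecture Notes in Mathematics {\bf 1327}, Springer, 1988.

\bibitem{CDG}
A.~Conca, E.~De Negri and E.~Gorla: {\em Universal Gr\"obner bases for maximal minors},
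{\tt arXiv:1302.4461}.

\bibitem{DSS}
S.~Di Rocco, B.~Sturmfels and S.~Sverrisd\'ottir: {\em Eigenvector varieties},
{\tt arXiv:2606.20432}.

\bibitem{EN}
J.~A.~Eagon and D.~G.~Northcott: {\em Ideals defined by matrices and a certain
complex associated with them}, Proc. Roy. Soc. London Ser. A {\bf 269} (1962) 188--204.

\bibitem{GW}
A.~M.~Garsia and N.~R.~Wallach: {\em Some new applications of orbit harmonics},
S\'em. Lothar. Combin. {\bf 50} (2005) Article B50j.

\bibitem{GHM}
A.~V.~Geramita, B.~Harbourne and J.~Migliore: {\em Star configurations in $\PP^n$},
{\tt arXiv:1203.5685}.

\bibitem{HE}
M.~Hochster and J.~A.~Eagon: {\em Cohen--Macaulay rings, invariant theory, and the
generic perfection of determinantal loci}, Amer. J. Math. {\bf 93} (1971) 1020--1058.

\bibitem{PV}
B.~Plestenjak and C.~Vermeersch: {\em Homotopy for rectangular multiparameter
eigenvalue problems}, {\tt arXiv:2610.15040}.

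\end{thebibliography}

\end{document}
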